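\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title{Projective Families Isomorphic to Every Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Macintyre asked whether a complete local ring is determined by its Artinian truncations. We settle the corresponding question for smooth projective families over a complete discrete valuation ring. The answer is negative over every such ring, already for surfaces. In characteristic zero we give two explicit algebraic families over $\Q$ which are isomorphic to every finite order but not formally. Thus the infinitesimal neighbourhoods of a smooth divisor in a projective threefold do not determine its formal neighbourhood. We also give a necessary and sufficient condition for formal determinacy. In characteristic zero it holds for all minimal surfaces, for varieties with torsion canonical bundle, and whenever the automorphisms of the special fibre act on divisor classes through a virtually solvable group.
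\end{abstract}

\section{Introduction}
Let $V$ be a complete discrete valuation ring with maximal ideal $\m$ and residue field $k$. For $n\ge 0$ and a $V$-scheme $X$ we write
\[
V_n=V/\m^{n+1},\qquad X_n=X\otimes_V V_n ,
\]
and call $X_n$ the \textit{$n$-th truncation} of $X$. A \textit{family} is a smooth projective $V$-scheme with geometrically connected fibres. Two families $X$ and $Y$ are \textit{isomorphic to every finite order}, written $X\approx Y$, if $X_n\cong Y_n$ over $V_n$ for all $n$. No compatibility between these isomorphisms is required. We call $X$ \textit{determined by its truncations} if $X\approx Y$ implies $X\cong Y$.

For local rings, the question whether truncations determine the isomorphism class is due to Macintyre. Van den Dries proved:

\begin{theorem}[\cite{vdD}]\label{vdD}
Let $(A,\m_A)$ and $(B,\m_B)$ be complete Noetherian local rings with $A/\m_A^n\cong B/\m_B^n$ for all $n$. If the residue field is algebraic over its prime field, then $A\cong B$.
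\end{theorem}

Examples of Gabber in the same paper show that some condition on the residue field is needed. There are positive answers for finitely generated modules, by Guralnick \cite{Gur}, and for germs of analytic sets, self-maps and vector fields, by Zaitsev \cite{Zai}. Zaitsev also gives a counterexample consisting of two infinite unordered sets of curve germs.

For projective families the standard tool is Greenberg's theorem.

\begin{theorem}[\cite{Gre}]\label{Greenberg}
A scheme of finite type over $V$ has a $V$-point if it has a $V_n$-point for every $n$.
\end{theorem}

Applied to the scheme of isomorphisms, it shows that \textit{polarized} families are determined by their truncations. Without a polarization this scheme is only locally of finite type, and the degree of an isomorphism $X_n\to Y_n$ may grow with $n$. This leaves the global form of Macintyre's question, to which we know of no answer in the literature:
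\begin{center}
\textit{Is every smooth projective family determined by its truncations?}
\end{center}
We show that the answer is no for every $V$, and we identify the obstruction.

The main case is residue characteristic zero, where a counterexample needs a large group of automorphisms of the special fibre (Theorem \ref{positive}). We construct automorphisms of a K3 surface which are tangent to the identity to arbitrarily high order at one point and still permute six other points transitively. Blowing up points to turn properties of such a group into a counterexample is the method of Lesieutre \cite{Les} and Dinh--Oguiso \cite{DO}. Approaching the identity by iterated commutators is classical, see \cite{Ghy}. Our criterion follows the $\varprojlim^1$ classification of spaces of the same $n$-type for all $n$ \cite{Wil, MM}. The role of solvability has a local counterpart in Rib\'on's work on polycyclic groups of germs \cite{Rib}.

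In residue characteristic $p$ we use Drinfeld's rigidity lemma.

\begin{theorem}[{\cite[Lemma 1.1.3]{Kat81}}]\label{Drinfeld}
Let $\operatorname{char}k=p>0$, let $A,B$ be abelian schemes over $V_n$, and let $u:A\otimes k\to B\otimes k$ be a homomorphism. Then $p^eu$ lifts to a homomorphism $A\to B$ for all large $e$.
\end{theorem}

We also use that an isomorphism between the formal completions of two proper $V$-schemes comes from an isomorphism of the schemes \cite[5.4.1]{EGA}.

\section{Results}
We begin with the obstruction. Let $V=k[[t]]$ with $k$ algebraically closed, and let $X$ be a family. Let $N^1(X_0)$ be the lattice of divisors on $X_0$ modulo numerical equivalence, and put
\[
\Lambda_n=\text{image of }\Aut(X_n/V_n)\text{ in }\GL(N^1(X_0)).
\]
Then $\Lambda_0\supset\Lambda_1\supset\cdots$ is a chain of countable groups. A \textit{formal twin} of $X$ is a formal scheme given by $V_n$-schemes $Y_n$ and isomorphisms $Y_n\cong Y_{n+1}\otimes V_n$, such that $Y_n\cong X_n$ for all $n$.

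\begin{proposition}\label{criterion}
The following are equivalent:\\
i) Every formal twin of $X$ is isomorphic to the formal completion of $X$.\\
ii) The chain $(\Lambda_n)$ is stationary.\\
If these hold, $X$ is determined by its truncations. If they fail, $X$ has at least $2^{\aleph_0}$ pairwise non-isomorphic formal twins.
\end{proposition}

\begin{proof}
The scheme $X_n$ is projective over $k$. Let $G_n$ be the stabilizer of the function $t$ in its automorphism group scheme. It is locally of finite type over $k$, and $G_n(k)=\Aut(X_n/V_n)$. The kernel $K_n$ of its action on $N^1(X_0)$ is open and closed. If $\mathcal L$ is ample on $X$, the graph of any $g\in K_n(k)$ has Hilbert polynomial
\[
\chi\big(X_n,(\mathcal L\otimes g^*\mathcal L)^r\big)=(n+1)\,\chi(X_0,\mathcal L^{2r}),
\]
which does not depend on $g$. Hence $K_n$ is of finite type.

$ii)\Rightarrow i).$ Suppose $\Lambda_n=\Lambda_{n_0}$ for $n\ge n_0$, and let $(Y_n)$ be a formal twin. Fix an isomorphism $\varphi:X_{n_0}\to Y_{n_0}$. For $n\geq n_0$ let $I_n$ be the set of isomorphisms $X_n\to Y_n$ which induce the same map $N^1(X_0)\to N^1(Y_0)$ as $\varphi$. The map induced by an arbitrary isomorphism $X_n\to Y_n$ differs from this one by an element of $\Lambda_{n_0}=\Lambda_n$. So $I_n$ is non-empty, and it is a torsor under $K_n(k)$.

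For $m\ge n$ the image of $I_m$ in $I_n$ is an orbit of the image of $K_m$ in $K_n$. The latter images form a descending chain of closed subgroups, which is stationary. Thus $(I_n)$ satisfies the Mittag-Leffler condition and $\varprojlim I_n\neq\emptyset$. This proves i). If the twin is the completion of a family $Y$, we obtain $X\cong Y$.

$i)\Rightarrow ii).$ Suppose that $\Lambda_n\ne\Lambda_{n+1}$ for all $n$ in an infinite set $J$. Denote images in $\Lambda_0$ by a bar, and for $n\in J$ choose $a_n\in G_n(k)$ with $\bar a_n\notin\Lambda_{n+1}$. Consider the sequences $\alpha=(\alpha_n)$ with $\alpha_n\in\{1,a_n\}$ for $n\in J$ and $\alpha_n=1$ otherwise. Each defines a formal twin, with $Y_n=X_n$ and transition maps $\alpha_n$.

An isomorphism from the twin of $\alpha$ to the twin of $\beta$ is a sequence $\varphi_n\in G_n(k)$ with $(\varphi_{n+1}|_{X_n})\,\alpha_n=\beta_n\varphi_n$. Then
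\[
\bar\beta_n=\bar\varphi_{n+1}\,\bar\alpha_n\,\bar\varphi_n^{-1}\in\Lambda_{n+1}\,\bar\alpha_n\,\bar\varphi_n^{-1}.
\]
So $\alpha_n$ and $\bar\varphi_n$ determine $\beta_n$ and $\bar\varphi_{n+1}$. By induction, $\alpha$ and $\bar\varphi_0$ determine $\beta$. Since $\Lambda_0$ is countable, each isomorphism class contains only countably many of these $2^{\aleph_0}$ twins.
\end{proof}

Our main result is that determinacy fails for algebraic families in characteristic zero.

\begin{theorem}\label{main}
There are a smooth projective curve $C$ over $\Q$, a point $o\in C(\Q)$, and smooth projective morphisms $\cX\to C$ and $\cY\to C$, whose fibres are K3 surfaces blown up in two points, with the following properties:\\
i) $\cX$ and $\cY$ are isomorphic over $\cO_{C,o}/\m_o^{n+1}$ for every $n$.\\
ii) If $\Omega\supset\Q$ is an algebraically closed field and $c,c'\in C(\Omega)\setminus C(\overline\Q)$, then the fibres $\cX_c$ and $\cY_{c'}$ are not isomorphic over $\Omega$.\\
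In particular, over every $V$ of residue characteristic $0$ there are families of surfaces $X\approx Y$ with non-isomorphic geometric generic fibres.
\end{theorem}

The example persists if we forget the maps to the base.

\begin{corollary}\label{neighbourhoods}
Over every field of characteristic $0$ there are smooth projective threefolds $\cX$, $\cY$ and smooth divisors $Z\subset\cX$, $Z'\subset\cY$ whose $n$-th infinitesimal neighbourhoods are isomorphic for all $n$, while the formal completions of $\cX$ along $Z$ and of $\cY$ along $Z'$ are not isomorphic.
\end{corollary}

In the positive direction we prove:

\begin{theorem}\label{positive}
Let $k$ be algebraically closed of characteristic $0$ and let $X$ be a family over $k[[t]]$. Assume one of the following:\\
i) The image $\Lambda_0$ of $\Aut(X_0)$ in $\GL(N^1(X_0))$ is virtually solvable.\\
ii) The canonical bundle of $X_0$ is torsion.\\
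Then the chain $(\Lambda_n)$ is stationary, and $X$ is determined by its truncations.
\end{theorem}

\begin{corollary}\label{minimal}
Let $k$ be as in Theorem \ref{positive}. Every family over $k[[t]]$ whose special fibre is a minimal surface is determined by its truncations.
\end{corollary}

In positive residue characteristic, the truncations do not even determine the birational class.

\begin{theorem}\label{charp}
Let $V$ have residue characteristic $p>0$. Then there are abelian surfaces $A\approx B$ over $V$ whose geometric generic fibres are not birational.
\end{theorem}

\begin{remark}
{\rm (1) Relative dimension $2$ is the least possible in Theorems \ref{main} and \ref{charp}. For curves the scheme of isomorphisms is of finite type, so Theorem \ref{Greenberg} applies.\\
(2) By Theorem \ref{positive} and the Tits alternative, any counterexample over $k[[t]]$, with $k$ algebraically closed of characteristic $0$, has a non-abelian free subgroup in $\Lambda_0$. By Proposition \ref{criterion} it has uncountably many formal twins.\\
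(3) Corollary \ref{neighbourhoods} concerns the passage from finite order equivalence to formal equivalence. The next passage, from formal to analytic equivalence, also fails for projective varieties, by Filip and Tosatti \cite{FT}.\\
(4) The fibres in Theorem \ref{main} are birational. We do not know whether $X\approx Y$ always forces birational geometric generic fibres in residue characteristic $0$.}
\end{remark}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Throughout, $\{i,j,a,b\}=\{1,2,3,4\}$.

\smallskip\noindent\textit{Step 1: The surface.} Put
\[
l_1=x,\qquad l_2=y,\qquad l_3=x+y+z,\qquad l_4=x-y+2z .
\]
Any three of the five forms $l_1,\dots,l_4,z$ are linearly independent. Consider the quartic
\[
Q=\{zw^3=l_1l_2l_3l_4\}\subset\PP^3_\Q
\]
and its point $o=(0:0:0:1)$.

At a singular point of $Q$ we have $zw^2=0$. If $z=0$, the derivatives in $x$ and $y$ vanish only for $x=y=0$, that is at $o$, where the derivative in $z$ does not vanish. If $w=0$, the point is a singular point of the plane curve $l_1l_2l_3l_4=0$. So the singular points of $Q$ are the six points
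\[
P_{ij}=\{w=l_i=l_j=0\}.
\]
In the chart $z=1$, the equation near $P_{ij}$ is $w^3=l_il_j\cdot(\text{unit})$, a singularity of type $A_2$. Blowing up the six points gives a K3 surface $S$ over $\Q$. Over $P_{ij}$ lie two lines, which meet in the rational point $q_{ij}$ given by the direction of the $w$-axis.

The quartic contains the lines
\[
L_i=\{w=l_i=0\},\qquad M_i=\{z=l_i=0\},
\]
and we use the same letters for their strict transforms. The tangent plane at $o$ is $z=0$. The lines $M_1,M_2,M_3,M_4$ pass through $o$, and in the coordinate $r=x/y$ on $\PP(T_oS)$ their directions are
\begin{equation}\label{directions}
r_1=0,\qquad r_2=\infty,\qquad r_3=-1,\qquad r_4=1 .
\end{equation}

Let $\tau$ be the automorphism of $S_{\overline\Q}$ which multiplies $w$ by a primitive cube root of unity. On $Q$ its fixed locus consists of $o$ and the lines $L_i$. On each exceptional line over $P_{ij}$ it has exactly two fixed points: $q_{ij}$, and the intersection with $L_i$ or $L_j$. Hence the isolated fixed points of $\tau$ on $S$ are $o$ and the six points $q_{ij}$.

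\smallskip\noindent\textit{Step 2: Involutions.} The formula
\[
\pi_i=\frac{l_i}{z}=\frac{w^3}{l_jl_al_b}
\]
defines a morphism $S\to\PP^1$, because the first expression is defined off $M_i$ and the second along $M_i$. Its generic fibre is the smooth cubic $w^3=\lambda\, l_jl_al_b$ in the plane $l_i=\lambda z$. The curves $L_j,L_a,L_b$ are sections, and they give three collinear flexes of this cubic.

Let $s_{ij}$ be the inversion of the generic fibre of $\pi_i$ with origin $L_j$. Birational self-maps of a K3 surface are automorphisms, so $s_{ij}\in\Aut(S)$, and $s_{ij}$ is defined over $\Q$. It preserves every fibre of $\pi_i$, preserves $L_j$, and exchanges $L_a$ and $L_b$. Since $\tau$ acts on the generic fibre and fixes its origin, $s_{ij}$ commutes with $\tau$. It therefore permutes the seven isolated fixed points of $\tau$. We claim:

\smallskip
(a) $s_{ij}$ fixes $o$ and acts on the six other isolated fixed points as the transposition $(q_{ia}\ q_{ib})$.

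(b) $s_{ij}$ preserves $M_j$ and exchanges $M_a$ and $M_b$.

\smallskip
We have $\pi_i(o)=\infty$ and $\pi_i(q_{ij})=\pi_i(q_{ia})=\pi_i(q_{ib})=0$. The values of $\pi_i$ at $q_{ja},q_{jb},q_{ab}$ are finite and non-zero. They are pairwise distinct, since any two of $P_{ja},P_{jb},P_{ab}$ lie on one of the lines $L_j,L_a,L_b$, on which $l_i/z$ is injective. So each of $o,q_{ja},q_{jb},q_{ab}$ is the only isolated fixed point of $\tau$ in its fibre, and is fixed by $s_{ij}$.

A section meets exactly one component of each fibre. For $h\ne i$, the component of $\pi_i^{-1}(0)$ met by $L_h$ is an exceptional line over $P_{ih}$, and the only isolated fixed point on it is $q_{ih}$. The component of $\pi_i^{-1}(\infty)$ met by $L_h$ is $M_h$. Thus $s_{ij}$ permutes the points $q_{ih}$ and the lines $M_h$ as it permutes the sections $L_h$. This proves (a) and (b).

\smallskip\noindent\textit{Step 3: Automorphisms close to the identity.} Let $\Gamma\subset\Aut(S)$ be generated by all $s_{ij}$. It fixes $o$, and its action on the points $q_{ij}$ is a homomorphism $\rho:\Gamma\to\mathfrak S_6$. By (a), the image contains the transposition of any two of these points which share an index. These transpositions are the edges of a connected graph, so $\rho$ is surjective.

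Let $N\subset\Gamma$ be the normal subgroup of elements acting on $T_oS$ by a scalar. By (b) and \eqref{directions}, both $s_{34}$ and $s_{43}$ exchange $0$ and $\infty$ on $\PP(T_oS)$. The first fixes $1$ and the second fixes $-1$. So both act as $r\mapsto 1/r$, and $s_{34}s_{43}\in N$. On the other hand,
\[
\rho(s_{34}s_{43})=(q_{13}\ q_{23})(q_{14}\ q_{24})\neq1 .
\]
Hence $\rho(N)$ is a non-trivial normal subgroup of $\mathfrak S_6$, and it contains $\mathfrak A_6$.

Put $N_1=[N,N]$ and $N_{n+1}=[N_1,N_n]$. Since $\mathfrak A_6$ is perfect, $\rho(N_n)=\mathfrak A_6$ for all $n\ge1$.

Let $\mathfrak n$ be the maximal ideal of $\cO_{S,o}$, and for $n\ge1$ let $U_n$ be the group of automorphisms of $\cO_{S,o}$ which are trivial modulo $\mathfrak n^{n+1}$. For $g\in U_n$ we have $(g-1)\mathfrak n^e\subset\mathfrak n^{e+n}$. The identity
\[
gh-hg=(g-1)(h-1)-(h-1)(g-1)
\]
then gives $[U_1,U_n]\subset U_{n+1}$. As $N_1$ acts trivially on $T_oS$, the group $N_n$ acts through $U_n$. Since $\mathfrak A_6$ is transitive, for every $n\geq 1$ there is $g_n\in\Aut(S)$ with
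\begin{equation}\label{gn}
g_n(o)=o,\qquad g_n^*=\mathrm{id}\ \text{ on }\ \cO_{S,o}/\mathfrak n^{n+1},\qquad g_n(q_{12})=q_{13}.
\end{equation}

\smallskip\noindent\textit{Step 4: The families, and the proof of i).} Let $C$ be the section of $Q$ by the plane $y=2x+z$, that is
\[
C:\quad zw^3=x(2x+z)(3x+2z)(z-x).
\]
This is a smooth plane quartic through $o$. It avoids the points $P_{ij}$, so we regard it as a curve on $S$. The inclusion $C\to S$ gives a section $\Delta$ of $S\times C\to C$, disjoint from the constant sections $\{q_{ij}\}\times C$. Define
\[
\cX=\mathrm{Bl}_{\Delta\,\cup\,(\{q_{12}\}\times C)}(S\times C),\qquad
\cY=\mathrm{Bl}_{\Delta\,\cup\,(\{q_{13}\}\times C)}(S\times C).
\]
Both are smooth and projective over $C$, and these blow-ups commute with base change.

Over $\cO_{C,o}/\m_o^{n+1}$, the automorphism $g_n\times\mathrm{id}$ fixes the section $\Delta$ and carries the constant section $q_{12}$ to $q_{13}$, by \eqref{gn}. It therefore induces an isomorphism of the blow-ups. This proves i).

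\smallskip\noindent\textit{Step 5: Proof of ii).} Suppose that $\cX_c\cong\cY_{c'}$. The induced birational self-map of $S_\Omega$ is an automorphism $g$, and it carries $\{c,q_{12}\}$ to $\{c',q_{13}\}$. Since $H^0(S,T_S)=0$, the automorphism scheme of $S$ is \'etale over $\Q$, so $g$ is defined over $\overline\Q$. It follows that $g(q_{12})=q_{13}$ and $g(c)=c'$.

Both $c$ and $c'$ lie over the generic point of $C_{\overline\Q}$, hence $g(C)=C$. The complete linear system $|C|$ has dimension $3$ and defines the map $S\to Q\subset\PP^3$. Thus $g$ is induced by a projective transformation preserving $Q$, and $g(P_{12})=P_{13}$.

The singular points of $Q$ span the plane $w=0$. So $g$ preserves this plane, and $g(L_i)=L_{\sigma(i)}$ for a permutation $\sigma$ with $\sigma(\{1,2\})=\{1,3\}$. The tangent plane of $Q$ at a general point of $L_i$ is $l_i=0$. Hence $g$ permutes these four planes according to $\sigma$ and fixes their common point $o$. It then preserves the tangent plane $z=0$ at $o$, and $g(M_i)=M_{\sigma(i)}$.

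So $g$ induces a projective transformation of $\PP(T_oS)$ carrying $\{r_1,r_2\}$ to $\{r_1,r_3\}$ and $\{r_3,r_4\}$ to $\{r_2,r_4\}$. By \eqref{directions}, the pairs $\{r_1,r_2\}$ and $\{r_3,r_4\}$ have cross-ratio $-1$. The pairs $\{r_1,r_3\}$ and $\{r_2,r_4\}$ have cross-ratio $2$ or $1/2$, depending on the ordering. This contradiction proves ii).

Finally, if $V$ has residue characteristic $0$, then $V\cong k[[t]]$ contains $\widehat\cO_{C,o}\cong\Q[[t]]$. Take for $X$ and $Y$ the base changes of $\cX$ and $\cY$ to $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{neighbourhoods}]
Extend $\cX$ and $\cY$ to the given field $k$, and let $Z$ and $Z'$ be the fibres over $o$. Their infinitesimal neighbourhoods are the truncations of the families $X$ and $Y$ over $k[[t]]$, and these are isomorphic.

The ring of global functions on each formal completion is $k[[t]]$. A $k$-isomorphism of the completions would therefore induce a $k$-automorphism $\sigma$ of $k[[t]]$, and then an isomorphism $X\cong Y\otimes_{\sigma}k[[t]]$. Passing to geometric generic fibres contradicts Theorem \ref{main} ii).
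\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
We keep the groups $G_n$ and $K_n$ from the proof of Proposition \ref{criterion}, and put $W=H^1(X_0,T_{X_0})$. The isomorphism classes of flat liftings of $X_n$ to $V_{n+1}$ form an affine space $D_n$ under $W$, with a distinguished point $\xi_n=[X_{n+1}]$.

The group $G_n$ acts on $D_n$ by affine transformations, and the linear part is the natural action on $W$ through $G_0$. The action is algebraic, because this description of liftings holds functorially after tensoring with any $k$-algebra. The stabilizer $H_n$ of $\xi_n$ in $G_n(k)$ is the image of $G_{n+1}(k)$.

\smallskip\noindent\textit{Case i).} We first show, without using solvability, that for large $n$ the subgroup $\Lambda_{n+1}$ either equals $\Lambda_n$ or has infinite index in it.

Let $R_n\subset\GL(W)$ and $A_n\subset\mathrm{Aff}(D_n)$ be the Zariski closures of the images of $G_n(k)$. The chain $(R_n)$ is descending, so we may assume $R_{n+1}=R_n$. The kernel $T_n$ of $A_n\to R_n$ is a closed subgroup of $W$, hence a vector subspace, as $\operatorname{char}k=0$. The stabilizer of $\xi_n$ in $A_n$ contains the image of $H_n$, so it maps onto $R_{n+1}=R_n$. Therefore $A_n\xi_n=\xi_n+T_n$. In particular the closure of the orbit $G_n(k)\,\xi_n$ is irreducible.

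Suppose that $\Lambda_{n+1}$ has finite index in $\Lambda_n$, and let $G_n^0$ be the identity component of $G_n$. Since $K_n/G_n^0$ is finite, $G_n^0(k)H_n$ has finite index in $G_n(k)$. So $G_n(k)\,\xi_n$ is a finite disjoint union of orbits of $G_n^0$, indexed by $G_n(k)/G_n^0(k)H_n$. These orbits are locally closed and are permuted transitively by $G_n(k)$. One of them is dense in $\xi_n+T_n$, so all of them are dense and open in it, and there is only one. Thus $G_n(k)=G_n^0(k)H_n$, which gives $\Lambda_n=\Lambda_{n+1}$.

Now let $\Lambda_0$ be virtually solvable. By Mal'cev's theorem, solvable subgroups of $\GL_r(\Z)$ are polycyclic \cite[Chapter 2]{Seg}. In a virtually polycyclic group, a subgroup of infinite index has smaller Hirsch length. So infinite index occurs only finitely often in the chain $(\Lambda_n)$, and the chain is stationary.

\smallskip\noindent\textit{Case ii).} We show that for large $n$ every automorphism of $X_n$ fixes $\xi_n$, and so lifts to $X_{n+1}$.

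Assume first that $\omega_{X_0}$ is trivial, and let $d=\dim X_0$. By \cite[Th\'eor\`eme 5.5]{Del}, the modules $H^j(X,\Omega^i_{X/V})$ are free and commute with base change, and the Hodge spectral sequence degenerates. Hence $\omega_{X/V}$ is trivial and $T_{X/V}\cong\Omega^{d-1}_{X/V}$. In particular the map
\begin{equation}\label{injective}
t^n:W\longrightarrow H^1(X_n,T_{X_n/V_n})
\end{equation}
is injective.

A lifting $\xi\in D_n$ has a Kodaira--Spencer class $\kappa(\xi)\in H^1(X_n,T_{X_n/V_n})$ with respect to the derivation $\partial_t:V_{n+1}\to V_n$. The map $\kappa$ is $G_n(k)$-equivariant. Changing the gluing maps of a lifting by $1+t^{n+1}\delta_{\alpha\beta}$ changes its Kodaira--Spencer cocycle by $\pm(n+1)t^n\delta_{\alpha\beta}$. So $\kappa$ is injective by \eqref{injective}, and it suffices to show that $\kappa(\xi_n)$ is invariant.

Let $\mathcal H=H^d_{\rm dR}(X/V)$, with Hodge filtration $F^\bullet$ and Gauss--Manin operator $\nabla=\nabla_{\partial_t}$. In characteristic $0$ we have $\mathcal H=\mathcal H^\nabla\otimes_kV$, and the kernel of
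\[
\nabla:\mathcal H/t^{n+1}\mathcal H\to\mathcal H/t^n\mathcal H
\]
is the image of $\mathcal H^\nabla$. This operator depends only on $X_n/V_n$. So any $g\in G_n(k)$ acts on $\mathcal H/t^{n+1}\mathcal H$ as $g_0\otimes1$ for some $g_0\in\GL(\mathcal H^\nabla)$, and it preserves the Hodge filtration there.

The elements of $\GL(\mathcal H^\nabla)$ which preserve $F^\bullet$ modulo $t^{n+1}$ form a closed subgroup, and these subgroups decrease with $n$. They are therefore constant for $n\ge n_0$. For such $n$, the map $g_0\otimes1$ preserves $F^\bullet$ on $\mathcal H$ itself. As it commutes with $\nabla$, it commutes with the $V$-linear map
\[
\theta:H^0(X,\omega_{X/V})=F^d\longrightarrow F^{d-1}/F^d=H^1(X,\Omega_{X/V}^{d-1})
\]
induced by $\nabla$. Modulo $t^{n+1}$, the map $\theta$ is contraction with $\kappa(\xi_n)$ \cite[\S1.4]{Kat72}. Since $\omega_{X/V}$ is trivial, this contraction determines $\kappa(\xi_n)$. Hence $g$ fixes $\kappa(\xi_n)$, as required.

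If $\omega_{X_0}$ is only torsion, let $\widetilde X_0\to X_0$ be the canonical cover. It is finite \'etale with trivial canonical bundle, and it extends to a finite \'etale cover $\widetilde X\to X$. Every automorphism of $X_0$ lifts to $\widetilde X_0$. \'Etale covers extend uniquely over nilpotent thickenings, so every automorphism $g$ of $X_n$ lifts to an automorphism $\tilde g$ of $\widetilde X_n$. For the same reason there is an affine map $D_n(X)\to D_n(\widetilde X)$ which preserves the distinguished points and intertwines $g$ and $\tilde g$. Its linear part is the pull-back on $H^1$ of the tangent sheaf, which is injective by the trace. For large $n$ every $\tilde g$ fixes the distinguished point, hence so does $g$.

In both cases Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimal}]
If $X_0$ has Kodaira dimension $0$, its canonical bundle is torsion, and Theorem \ref{positive} ii) applies.

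In the other cases we check condition i). The group $\Lambda_0$ preserves the canonical class $K$ and the intersection form, which has signature $(1,r-1)$. If the Kodaira dimension is $-\infty$, then $r\le2$, and the orthogonal group is virtually abelian. If it is $1$ or $2$, then $K$ is non-zero in $N^1(X_0)$ and $K^2\ge0$. The stabilizer of such a vector in the isometry group of the lattice is finite if $K^2>0$ and virtually abelian if $K^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
Choose an elliptic curve $E$ over $V$. Varying its Weierstrass coefficients by elements of the uncountable set $\m$ gives uncountably many $j$-invariants, while a geometric isogeny class contains only countably many. So there is an elliptic curve $E'$ over $V$ with $E'_0=E_0$ whose geometric generic fibre is not isogenous to that of $E$.

Let $\ell\ne p$ be a prime. The group schemes $E[\ell]$ and $E'[\ell]$ are finite \'etale with the same special fibre, so the identity of $E_0[\ell]$ lifts uniquely to an isomorphism $\iota:E[\ell]\to E'[\ell]$. Put
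\[
A=(E\times E')/(E[\ell]\times0)\cong E\times E',\qquad
B=(E\times E')/\mathrm{graph}(\iota).
\]

Fix $n$. By Theorem \ref{Drinfeld} there is $e$ with $p^e\equiv1\pmod\ell$ such that multiplication by $p^e$ on $E_0$ lifts to a homomorphism $u:E_n\to E'_n$. On $\ell$-torsion, $u$ agrees with $\iota$ over $k$, and hence over $V_n$. The automorphism
\[
(P,P')\longmapsto\big(P,\,P'+u(P)\big)
\]
of $E_n\times E_n'$ therefore carries $E[\ell]\times0$ to the graph of $\iota$. This gives $A_n\cong B_n$.

Now pass to geometric generic fibres. Since $E$ and $E'$ are not isogenous, each of $A$ and $B$ has exactly two one-dimensional abelian subvarieties, the images of $E$ and $E'$. They meet in one point on $A$ and in $\ell^2$ points on $B$. So the two abelian surfaces are not isomorphic. Birational abelian varieties are isomorphic, so they are not birational either.
\end{proof}

\end{document}
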